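\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ch}{\mathrm{Ch}}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Descent of the Gamma conjecture]{Descent of the rational Gamma conjecture along cyclic covers of Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Stokes filtration of the quantum connection of a Fano manifold $X$ is expected to be defined over the rational structure given by the Gamma class. We show that this property descends to $X$ from any Fano cyclic cover whose branch divisor is proportional to $-K_X$. No mirror, group action on $X$ or semisimplicity is assumed. From a Fano divisor of proportional class the property descends up to the kernel of $c_1(X)$.
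\end{abstract}
\maketitle

\section{Introduction}

The flat sections of the quantum connection of a Fano manifold carry two structures. Their exponential growth at the irregular singular point gives a filtration in each direction. Their expansion at the regular singular point, together with the Gamma class, gives a lattice.

For a toric Fano manifold, Fang and Zhou \cite{FZ} compare the two by writing flat sections as integrals over Lefschetz thimbles in the mirror. For a general Fano manifold no mirror is available, so it is useful to know which geometric operations preserve the comparison.

\subsection{Gamma conjectures and rational structures}

The Gamma II conjecture \cite{GGI} refines a conjecture of Dubrovin \cite{Du}. For semisimple quantum cohomology it predicts that the asymptotic solutions come from a full exceptional collection. One consequence of it makes sense without semisimplicity, and is contained in a conjecture of Katzarkov, Kontsevich and Pantev \cite{KKP}.

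\begin{conjecture}[see Definition \ref{def:R}]\label{conj}
Every Fano manifold has property (R): the growth filtrations on its flat sections are defined over the Gamma rational structure.
\end{conjecture}

Stronger statements are known for Grassmannians \cite{GGI}, toric Fano manifolds \cite{FZ}, complete intersections in projective space \cite{SS}, quadrics \cite{HK}, del Pezzo surfaces \cite{HKLS} and Milnor hypersurfaces \cite{HKLSo}.

\subsection{Covers and divisors}

By the quantum Lefschetz theorem, flat sections of a hypersurface are Laplace integrals of those of the ambient manifold. Galkin and Iritani \cite{GI} use this to pass Gamma I to hypersurfaces. Related arguments appear in \cite{GZ,SS}. We go in the opposite direction.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
Let $X$ be a Fano manifold and $\cL$ a line bundle with $c_1(\cL)=\theta c_1(X)$, $\theta>0$.
\begin{enumerate}
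\item Let $Y\to X$ be the $m$-fold cyclic cover branched along a smooth member of $|\cL^m|$, where $(m-1)\theta<1$. If $Y$ has property (R), then so does $X$.
\item Let $Y\in|\cL|$ be smooth, where $\theta<1$. If $Y$ has property (R), then the spaces of exponentially decaying flat sections of $X$ are rational modulo the kernel of $c_1(X)\cup$.
\end{enumerate}
\end{theorem}

For example, suppose that $-K_X=rH$ with $r\ge2$ and that $|2(r-1)H|$ has a smooth member. Then Conjecture \ref{conj} for $X$ follows from the conjecture for a double cover of index one. For a Calabi-Yau double cover the hypothesis on $Y$ becomes a condition on monodromy (Proposition \ref{prop:cy}).

\begin{remark}
This is a limited result, and it falls well short of the general Gamma II conjecture. It transfers Conjecture \ref{conj} between manifolds and does not by itself prove a new case. It concerns rational $K$-theory classes and, unlike the theorem of \cite{FZ}, it produces no exceptional objects.
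\end{remark}

\subsection{Outline}

In Section \ref{sec:qc} we define property (R) and relate it to Gamma II. In Section \ref{sec:laplace} we recover the growth of a function from the growth of its Laplace integral. In Section \ref{sec:ql} we write the flat sections of $Y$ as such integrals. In Section \ref{sec:descent} we prove the descent statements.

\section{The quantum connection and the Gamma class}\label{sec:qc}

\subsection{Flat sections}

Let $X$ be a complex Fano manifold of dimension $n$, and let $H_X=H^{\mathrm{ev}}(X;\bC)$ with the Poincar\'e pairing $(\,,)$. Let $\mu$ act on $H^{2p}$ by $p-n/2$, and write $c_1=c_1(X)$. Fix $\tau\in H^2(X;\bC)$ and put $C=c_1\star_\tau$.

We use the fundamental solution $L(\tau,z)=\sum_\beta L_\beta(\tau,z)$ of \cite{Ir09}. Here $L_0=e^{-\tau/z}$, and for a curve class $\beta\ne0$
\[
(\alpha',L_\beta(\tau,z)\alpha)=-e^{\tau\cdot\beta}\Big\langle \alpha',\frac{e^{-\tau/z}\alpha}{z+\psi}\Big\rangle_{0,2,\beta}.
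\]
It satisfies $L(\tau,z)^{-1}=L(\tau,-z)^*$. Let $t=1/z$ range over the universal cover of $\bC^*$. The functions
\[
s_A(t)=L(\tau,z)z^{-\mu}z^{c_1}A,\qquad A\in H_X,
\]
are the solutions of
\begin{equation}\label{eq:qde}
t\,\partial_t s=(-tC+\mu)s .
\end{equation}
Homogeneity gives $L_\beta(\tau,z)z^{-\mu}=z^{-\mu}z^{-c_1\cdot\beta}L_\beta(\tau,1)$. Hence
\begin{equation}\label{eq:f}
s_A(t)=t^{\mu}f_A(t),\qquad f_A(t)=\sum_{d\ge0}\Lambda_d\,t^{d-c_1}A,\qquad \Lambda_d=\sum_{c_1\cdot\beta=d}L_\beta(\tau,1).
\end{equation}
By \eqref{eq:qde}, the series $\sum\Lambda_dt^d$ is an entire function of exponential type.

Let $\hat\Gamma_X=\prod\Gamma(1+\delta_i)$, where the $\delta_i$ are the Chern roots of $TX$, and let $\Ch=\sum(2\pi\bi)^p\mathrm{ch}_p$. The \emph{Gamma rational structure} on $H_X$ is the $\bQ$-span of the classes $\hat\Gamma_X\Ch(V)$ for $V\in K^0_{\mathrm{top}}(X)$. The word \emph{rational}, for subspaces and linear maps, always refers to this structure.

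The pairing
\[
[A,B)=\big(s_A(e^{\pi\bi}t),s_B(t)\big)=(e^{\pi\bi c_1}e^{\pi\bi\mu}A,B)
\]
is independent of $t$ and nondegenerate. Up to a fixed nonzero factor it is the Euler pairing \cite{Ir09,GGI}. So the annihilator of a rational subspace is rational.

\subsection{Growth filtrations}

For $\vartheta,c\in\bR$ put
\[
h_A(\vartheta)=\limsup_{r\to\infty}\frac1r\log|s_A(re^{\bi\vartheta})|,\qquad F_X(\vartheta,c)=\{A\in H_X: h_A(\vartheta)\le c\}.
\]

\begin{definition}\label{def:R}
The pair $(X,\tau)$ has \emph{property (R)} if every subspace $F_X(\vartheta,c)$ is rational.
\end{definition}

On the ray of argument $\vartheta$, Equation \eqref{eq:qde} reads $\partial_rs=(-e^{\bi\vartheta}C+\mu/r)s$. A perturbation that tends to zero does not change the growth exponents of a constant system, or their multiplicities. This is Perron's theorem, and it follows from the roughness of exponential dichotomies \cite{Co}. Counting eigenvalues $u$ of $C$ with multiplicity, we get
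\begin{equation}\label{eq:dim}
\dim F_X(\vartheta,c)=\#\{u: -\Re(ue^{\bi\vartheta})\le c\}.
\end{equation}

\begin{lemma}\label{lem:dual}
For small $\epsilon>0$, the subspace $F_X(\vartheta,c)$ is the annihilator of $F_X(\vartheta+\pi,-c-\epsilon)$. In particular it is enough to check property (R) for $c>0$.
\end{lemma}

\begin{proof}
Let $A\in F_X(\vartheta+\pi,-c-\epsilon)$ and $B\in F_X(\vartheta,c)$. The constant $[A,B)$ tends to zero along the ray, so it vanishes. By \eqref{eq:dim} the two subspaces have complementary dimensions when $\epsilon$ is small. This reduces $c<0$ to $c>0$. Also $F_X(\vartheta,0)=F_X(\vartheta,\epsilon)$ by \eqref{eq:dim}.
\end{proof}

Suppose that $\star_\tau$ is semisimple. Each admissible phase gives a basis $A_1,\dots,A_N$ of \emph{higher asymptotic classes}. They satisfy $s_{A_i}(t)\sim e^{-u_it}\hat\phi_i$ in a sector of opening greater than $\pi$, where the $\hat\phi_i$ are the normalized idempotents \cite[Proposition 2.5.1]{GGI}.

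\begin{lemma}\label{lem:gamma2}
Gamma II implies property (R). If $C$ has distinct eigenvalues, then (R) holds if and only if every higher asymptotic class is a complex multiple of some $\hat\Gamma_X\Ch(V)$.
\end{lemma}

\begin{proof}
The $\hat\phi_j$ are linearly independent. So for $A=\sum a_jA_j$ and $\vartheta$ in the sector,
\[
h_A(\vartheta)=\max_{a_j\ne0}\big(-\Re(u_je^{\bi\vartheta})\big).
\]
Thus $F_X(\vartheta,c)$ is spanned by some of the $A_j$. Every $\vartheta$ lies in such a sector, so (R) holds when all the lines $\bC A_j$ are rational.

If $u_i\ne u_j$, then $\Re((u_i-u_j)e^{\bi\vartheta})>0$ somewhere in the sector. So when the eigenvalues are distinct, $\bC A_i$ is the intersection of the subspaces $F_X(\vartheta,-\Re(u_ie^{\bi\vartheta}))$ over the sector. This proves the converse.
\end{proof}

\section{Laplace integrals and growth}\label{sec:laplace}

\subsection{The transform}

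Consider series $f(w)=\sum_{d\ge0}f_d\,w^{d-c_1}A$ with $f_d\in\mathrm{End}(H_X)$. We say that $f$ has \emph{order $\rho$} if $\sum|f_d|R^d\le Ke^{KR^\rho}$ for some $K$ and all $R>0$. On a closed sector we then have
\begin{equation}\label{eq:bound}
|f(w)|\le K'\big(1+\big|\log|w|\big|\big)^ne^{K|w|^\rho}.
\end{equation}
The indicator of $f$ is $h_f(\vartheta)=\limsup_{R\to\infty}R^{-\rho}\log|f(Re^{\bi\vartheta})|$. The series $f_A$ in \eqref{eq:f} has order $1$ and indicator $h_A$.

Fix $\theta>0$. For $a>0$ define
\begin{equation}\label{eq:T}
(T_af)(w)=\int_0^\infty e^{-y}y^{a-1}f(wy^\theta)\,dy=\sum_df_d\,\Gamma\big(a+\theta(d-c_1)\big)w^{d-c_1}A .
\end{equation}
If $\theta\rho<1$, termwise integration is justified by absolute convergence. The same majorant shows that $T_af$ has order $\rho'=\rho/(1-\theta\rho)$. Hankel's formula for $1/\Gamma$, applied termwise, gives the inverse
\begin{equation}\label{eq:inv}
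f(w)=\frac1{2\pi\bi}\int e^{y}y^{-a}(T_af)(wy^{-\theta})\,dy .
\end{equation}
The contour comes from $-\infty$, circles $0$ counterclockwise and returns to $-\infty$.

\subsection{Recovering the indicator}

The next lemma is a variant of P\'olya's relation between an indicator and a Borel transform (see \cite{Le}). It says that one bound on $f$ is equivalent to a family of bounds on $T_af$.

\begin{lemma}\label{lem:key}
Suppose that $\theta\rho<1$, and fix $\vartheta\in\bR$ and $c>0$. There are $\vartheta_\varphi\in\bR$ and $c_\varphi>0$, indexed by $|\varphi|<\pi/2$, such that for every $f$ of order $\rho$
\[
h_f(\vartheta)\le c\quad\Longleftrightarrow\quad h_{T_af}(\vartheta_\varphi)\le c_\varphi\ \text{ for all }\varphi .
\]
\end{lemma}

\begin{proof}
Put $g=T_af$. We use only the integral formulas \eqref{eq:T}, \eqref{eq:inv} and the bounds \eqref{eq:bound} for $f$ and $g$. Taking $w^\rho$ as the variable replaces $\theta$ by $\theta\rho$. So we may assume that $\rho=1$, $\theta<1$ and $\rho'=1/(1-\theta)$. Set
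\[
\vartheta_\varphi=\vartheta-\theta\varphi,\qquad c_\varphi=\max_{\xi>0}\big(c\xi^\theta-\xi\cos\varphi\big)=(1-\theta)c\Big(\frac{\theta c}{\cos\varphi}\Big)^{\theta\rho'}.
\]

Assume that $h_f(\vartheta)\le c$. Since $\theta<1$, we may rotate the path in \eqref{eq:T} to the ray $y=xe^{\bi\varphi}$. For $w=Re^{\bi\vartheta_\varphi}$ the point $wy^\theta$ then has argument $\vartheta$. Apart from $x^{a-1}$ and logarithmic factors, the integrand is bounded by a constant times
\[
\exp\big(-x\cos\varphi+(c+\epsilon)Rx^\theta\big).
\]
Substituting $x=R^{\rho'}\xi$ and letting $\epsilon\to0$ gives $h_g(\vartheta_\varphi)\le c_\varphi$.

Conversely, assume these inequalities for all $\varphi$. The functions $w\mapsto R^{-\rho'}\log|g(Rw)|$ are subharmonic and locally uniformly bounded above, and $c_\varphi$ is continuous. By Hartogs' lemma,
\begin{equation}\label{eq:unif}
\log|g(Re^{\bi\vartheta_\varphi})|\le(c_\varphi+\epsilon)R^{\rho'}
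\end{equation}
for large $R$, uniformly for $\varphi$ in a compact subinterval.

In \eqref{eq:inv} put $w=re^{\bi\vartheta}$ and $y=r\zeta$. Let $\zeta$ run over the segment $\Re\,\zeta=\theta c$, $|\Im\,\zeta|\le B$, and the two horizontal half-lines going left from its ends. Writing $\varphi=\arg\zeta$, we have
\[
|wy^{-\theta}|^{\rho'}=r|\zeta|^{-\theta\rho'},\qquad \arg(wy^{-\theta})=\vartheta-\theta\varphi .
\]
On the segment $|\zeta|=\theta c/\cos\varphi$, so $c_\varphi|\zeta|^{-\theta\rho'}=(1-\theta)c$. By \eqref{eq:unif} the segment contributes at most
\[
\exp\big(\theta cr+(1-\theta)cr+o(r)\big)=e^{cr+o(r)}.
\]
On the half-lines we use \eqref{eq:bound} for $g$, choosing $B$ so that $KB^{-\theta\rho'}\le(1-\theta)c$. They also contribute at most $e^{cr+o(r)}$. Hence $h_f(\vartheta)\le c$.
\end{proof}

\section{Quantum Lefschetz for covers and divisors}\label{sec:ql}

Let $\ell=c_1(\cL)=\theta c_1$ with $\theta>0$. We consider two kinds of maps $\pi:Y\to X$.
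\begin{itemize}
\item[(C)] $Y$ is the $m$-fold cyclic cover, $m\ge2$, branched along a smooth member of $|\cL^m|$. Put $\kappa=(m-1)\theta$.
\item[(D)] $Y$ is a smooth member of $|\cL|$ and $n\ge2$. Put $\kappa=\theta$.
\end{itemize}
In both cases $c_1(Y)=(1-\kappa)\pi^*c_1$, so $Y$ is Fano when $\kappa<1$.

\subsection{The $I$-function}

In this subsection we keep the Novikov variables $Q^\beta$, and let $\tau$ vary formally in $H_X$ around the chosen point. Write $J_X=L(\tau,z)^{-1}1=\sum J_\beta Q^\beta$. For a divisor class $D$ put
\[
[D]_j=\frac{\prod_{i\le j}(D+iz)}{\prod_{i\le0}(D+iz)}.
\]
We say that a series $F$ \emph{lies on the cone} of a manifold $M$ if $-zF(-z)$ is a point of Givental's Lagrangian cone. Such a series has the form $L_M(\sigma,z)^{-1}v$, where $\sigma$ is a cohomology class and the coefficients of $v$ are polynomial in $z$. We use two known theorems.

\begin{theorem}[Brown \cite{Br}]\label{thm:brown}
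Let $M=\bP(\cO\oplus\cL)$ compactify the total space of $\cL$. Let $p$ and $p-\ell$ be the classes of the sections at zero and at infinity. Then
\[
e^{xp/z}\sum_{\beta,j}\frac{e^{xj}J_\beta}{[p]_j\,[p-\ell]_{j-\ell\cdot\beta}}\,Q^{(\beta,j)}
\]
lies on the cone of $M$. Here $(\beta,j)$ is the curve class with image $\beta$ in $X$ and $p$-degree $j$.
\end{theorem}

\begin{theorem}[Coates-Givental \cite{CG}; see \cite{Wa} for series other than $J$]\label{thm:ql}
Let $\iota:Y\hookrightarrow M$ be a smooth divisor with nef class $D$. Suppose that $F=\sum F_\gamma Q^\gamma$ lies on the cone of $M$ and satisfies $z\partial_xF_\gamma=(D+zD\cdot\gamma)F_\gamma$ in a parameter $x$. Then $\sum\iota^*(F_\gamma[D]_{D\cdot\gamma})Q^\gamma$ lies on the cone of $Y$, with curve classes pushed forward to $M$.
\end{theorem}

Define $M_\beta(z)=[m\ell]_{m\ell\cdot\beta}/[\ell]_{\ell\cdot\beta}$ in case (C), and $M_\beta(z)=[\ell]_{\ell\cdot\beta}$ in case (D).

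\begin{proposition}\label{prop:I}
The series $I=\sum_\beta\pi^*(J_\beta M_\beta)Q^\beta$ lies on the cone of $Y$.
\end{proposition}

\begin{proof}
Case (D) is Theorem \ref{thm:ql}. In case (C) we view the cover as a hypersurface in a $\bP^1$-bundle, as is done for threefolds in \cite{CCGK}. Thus $Y\subset M$ has nef class $mp$ and misses the section at infinity.

Apply Theorem \ref{thm:ql} to the series of Theorem \ref{thm:brown}, with $x$ rescaled, and then put $x=0$. Since $\iota^*(p-\ell)=0$, the terms with $j<\ell\cdot\beta$ vanish. The resulting point of the cone is therefore defined over the subring of the Novikov ring in which $j\ge\ell\cdot\beta$.

Every curve in $Y$ has $j=\ell\cdot\beta$. So the homomorphism of this subring that kills the monomials with $j>\ell\cdot\beta$ preserves the equations of the cone of $Y$. It sends our point to $I$.
\end{proof}

\subsection{Gamma classes}

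We have $\hat\Gamma_Y=\pi^*(G\hat\Gamma_X)$ and $\int_Y\pi^*\alpha=\int_XE\alpha$, where
\[
G=\frac{\Gamma(1+\ell)}{\Gamma(1+m\ell)},\ E=m\quad\text{in case (C)},\qquad G=\frac1{\Gamma(1+\ell)},\ E=\ell\quad\text{in case (D)}.
\]
The map $A\mapsto\pi^*(GA)$ is rational, because it is pullback in $K$-theory. The factor $M_\beta$ depends only on $d=c_1\cdot\beta$, and we write it $M_d$. Put
\begin{equation}\label{eq:varpi}
\varpi_A(q)=\sum_d\Lambda_d\,E\,M_d(-1)\,G\,q^{d-c_1}A .
\end{equation}
Define an operator $P$ on $H_X$ and a transform $T$ by
\begin{align*}
P&=1+e^{2\pi\bi\ell}+\dots+e^{2\pi\bi(m-1)\ell},&T&=T_{1/m}\cdots T_{(m-1)/m}&&\text{in case (C)},\\
P&=e^{2\pi\bi\ell}-1,&T&=T_1&&\text{in case (D)}.
\end{align*}
The operator $P$ is rational. It is invertible in case (C), and its image is $c_1\cup H_X$ in case (D).

\begin{lemma}\label{lem:gamma}
There are a constant $k\ne0$ and a point $\eta$ of the universal cover of $\bC^*$ such that $\varpi_A(q)=k\,(Tf_{PA})(\eta q)$ for all $A$.
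\end{lemma}

\begin{proof}
Put $s=\theta(d-c_1)=\theta d-\ell$. For a positive integer $j$, the value of $[j\ell]_{j\theta d}$ at $z=-1$ is $(-1)^{j\theta d}\,\Gamma(1+js)/\Gamma(1-j\ell)$. We also have $(-1)^{\theta d}=e^{\pi\bi s}e^{\pi\bi\ell}$ and $\Gamma(1+x)\Gamma(1-x)=\pi x/\sin\pi x$.

In case (C) these identities give
\[
EM_d(-1)G=e^{\pi\bi(m-1)s}\,\frac{\Gamma(1+ms)}{\Gamma(1+s)}\cdot e^{\pi\bi(m-1)\ell}\,\frac{\sin\pi m\ell}{\sin\pi\ell}.
\]
The factor after the dot is $P$. By the Gauss multiplication formula,
\[
\frac{\Gamma(1+ms)}{\Gamma(1+s)}=(2\pi)^{\frac{1-m}2}m^{ms+\frac12}\prod_{j=1}^{m-1}\Gamma\Big(\frac jm+s\Big).
\]
Comparing with \eqref{eq:T} proves the claim, with $\eta=e^{\pi\bi\kappa}m^{m\theta}$.

In case (D) the same identities give $EM_d(-1)G=(2\pi\bi)^{-1}e^{\pi\bi s}\,\Gamma(1+s)P$, and we take $\eta=e^{\pi\bi\theta}$.
\end{proof}

\subsection{Flat sections of $Y$}

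We write $s^Y$, $h^Y$ and $F_Y$ for the objects of Section \ref{sec:qc} attached to $(Y,\pi^*\tau)$.

\begin{proposition}\label{prop:growth}
Suppose that $\kappa<1$. There is $b\in\bC$ such that for all $A$ and $\vartheta$
\[
h^Y_{\pi^*(GA)}(\vartheta)=\Re(be^{\bi\vartheta})+\limsup_{r\to\infty}\frac1r\log\big|\varpi_A\big((re^{\bi\vartheta})^{1-\kappa}\big)\big| .
\]
\end{proposition}

\begin{proof}
Let $H_{\mathrm{amb}}=\pi^*H_X$. It is preserved by $L_Y(\pi^*\tau,z)$. In case (C) this holds because it is the space of invariants of the covering group. In case (D) see \cite[Section 2]{Ir11}.

The Poincar\'e pairing is nondegenerate on $H_{\mathrm{amb}}$. This is clear in case (C). In case (D), suppose that $\alpha\ne0$ is homogeneous and $\pi^*\alpha$ is orthogonal to $H_{\mathrm{amb}}$. Then $\pi_*\pi^*\alpha=\ell\alpha=0$. By hard Lefschetz, $\alpha$ has real degree at least $n$. By weak Lefschetz, $\pi_*$ is injective in those degrees, so $\pi^*\alpha=0$.

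Give $z$ degree $1$, $H^{2p}$ degree $p$, and $Q^\beta$ degree $(1-\kappa)c_1\cdot\beta$. The last is a positive integer for effective $\beta\neq0$. Write $I=L_Y(\sigma,z)^{-1}v$ by Proposition \ref{prop:I}. At the chosen point $\tau\in H^2$, the series $I$ is homogeneous of degree zero. So
\[
I=1+\frac{\pi^*\tau+b}{z}+O(z^{-2}),
\]
where $b$ is a linear combination of the finitely many $Q^\beta$ of degree one. Hence $\sigma=\pi^*\tau+b$ at this point, and $L_Y(\sigma,z)=e^{-b/z}L_Y(\pi^*\tau,z)$.

Differentiate $I$ at this point in the direction of a homogeneous class $\alpha\in H_X$. Since $z\partial_\alpha J_X=L(\tau,-z)^*\alpha$, we obtain
\begin{equation}\label{eq:valpha}
\sum_\beta\pi^*\big(M_\beta(z)L_\beta(\tau,-z)^*\alpha\big)Q^\beta=L_Y(\sigma,z)^{-1}v_\alpha(z),
\end{equation}
where $v_\alpha=(\partial_\alpha\sigma)\star v+z\partial_\alpha v$. The vector $v_\alpha$ has no negative powers of $z$. By \eqref{eq:valpha} it lies in $H_{\mathrm{amb}}$, has the same degree as $\alpha$, and equals $\pi^*\alpha$ at $Q=0$. It is therefore a polynomial in $z$ and $Q$.

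Let $\alpha$ run over classes that map to a basis of $H_{\mathrm{amb}}$. The determinant of the $v_\alpha$ in that basis has degree zero, so it equals $1$. Now put $Q=1$. We conclude that a flat section $s^Y_B$ with $B\in H_{\mathrm{amb}}$ has the same exponential growth as the collection of functions $(v_\alpha(-z),s^Y_B)$.

Take $B=\pi^*(GA)$. Replace $z$ by $-z$ in \eqref{eq:valpha} and pair with $z^{-\mu_Y}z^{c_1(Y)}B$. Using $M_d(-z)z^{-\mu}=z^{-\mu}z^{\kappa d}M_d(-1)$ and the homogeneity of $L_\beta$, we find
\[
e^{-bt}\big(v_\alpha(-z),s^Y_B(t)\big)=t^{\nu}\big(\alpha,\,t^{\mu}\varpi_A(t^{1-\kappa})\big)
\]
for a constant $\nu$. Powers of $t$ do not affect exponential growth, so the proposition follows.
\end{proof}

\section{Descent of the Gamma conjecture}\label{sec:descent}

\subsection{Calabi-Yau double covers}

We first treat the boundary case of (C), where $m=2$ and $\theta=\kappa=1$. The argument is the classical Laplace correspondence between Stokes data and monodromy; compare \cite{KKP}.

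Here $Y$ is Calabi-Yau. The functions \eqref{eq:varpi} are its periods along the curve $\tau+c_1\log q$, that is, the pairings of the derivatives of $I$ with Gamma classes. For large $\lambda$ put
\[
\Psi_A(\lambda)=\int_0^\infty e^{-\lambda t}\,t^{\frac{n-1}2}s_A(t)\,dt .
\]
The component of $\Psi_A$ in $H^{2p}$ is $(-\partial_\lambda)^p$ applied to that of $\lambda^{-1/2}(T_{1/2}f_A)(1/\lambda)$. So by Lemma \ref{lem:gamma}, the $\Psi_A$ are obtained from the periods by differentiation. The rational structures match because $P$ is rational and invertible.

By \eqref{eq:qde} and the injectivity of the Laplace transform, the $\Psi_A$ are exactly the solutions of
\begin{equation}\label{eq:pf}
(\lambda+C)\,\partial_\lambda\Psi=-\Big(\mu+\frac{n+1}2\Big)\Psi .
\end{equation}

\begin{proposition}\label{prop:cy}
If the monodromy of \eqref{eq:pf} is rational, then $(X,\tau)$ has property (R).
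\end{proposition}

\begin{proof}
Fix $\vartheta$ and $c>0$, and let $\Pi=\{\Re(\lambda e^{\bi\vartheta})>c\}$. Take the branch of $\Psi_A$ given by integration along the ray of argument $\vartheta$. We claim that $A\in F_X(\vartheta,c)$ if and only if this branch is single valued on $\Pi$ minus the singular points. The latter condition defines a rational subspace, so the claim and Lemma \ref{lem:dual} prove the proposition.

If $h_A(\vartheta)\le c$, the integral converges on all of $\Pi$.

Conversely, suppose that $\Psi_A$ is single valued. Integrate $e^{\lambda t}\Psi_A(\lambda)$ over a small circle around a singular point in $\Pi$. By \eqref{eq:pf} the result is an entire function of the form $t^{(n-1)/2}s_B(t)$. By \eqref{eq:f} the monodromy of such functions around $t=0$ is $B\mapsto-e^{-2\pi\bi c_1}B$, which fixes no nonzero vector. So the integral vanishes for all $t$, and the singularity is removable.

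Thus $\Psi_A$ is holomorphic on $\Pi$. Invert the Laplace transform along a Hankel contour made of a long segment on the line $\Re(\lambda e^{\bi\vartheta})=c+\epsilon$ and two half-lines that stay outside a disc containing the singular points. This gives $h_A(\vartheta)\le c+\epsilon$ for every $\epsilon>0$.
\end{proof}

\subsection{Fano covers and divisors}

\begin{theorem}\label{thm:main}
Let $\pi:Y\to X$ be of type (C) or (D) with $\kappa<1$. Assume that $(Y,\pi^*\tau)$ has property (R).
\begin{enumerate}
\item In case (C), the pair $(X,\tau)$ has property (R). If moreover $c_1\star_\tau$ has distinct eigenvalues, every higher asymptotic class of $X$ is a complex multiple of $\hat\Gamma_X\Ch(V)$ for some $V\in K^0_{\mathrm{top}}(X)$.
\item In case (D), the subspace $F_X(\vartheta,c)\cap(c_1\cup H_X)$ is rational for $c>0$. The subspace $F_X(\vartheta,c)+\ker(c_1\cup)$ is rational for $c<0$.
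\end{enumerate}
\end{theorem}

\begin{proof}
After $j$ of the transforms that make up $T$, a series of order $1$ has order $1/(1-j\theta)$. Since $\kappa<1$, Lemma \ref{lem:key} applies at every step.

Fix $\vartheta$ and $c>0$. Applying that lemma repeatedly gives a set $\mathcal S$ of pairs $(\vartheta',c')$, independent of $A$, such that
\[
PA\in F_X(\vartheta,c)\quad\Longleftrightarrow\quad h_{Tf_{PA}}(\vartheta')\le c'\ \text{ for all }(\vartheta',c')\in\mathcal S .
\]
By Lemma \ref{lem:gamma} and Proposition \ref{prop:growth}, each inequality on the right is equivalent to a condition $\pi^*(GA)\in F_Y(\vartheta'',c'')$, with $\vartheta''$ and $c''$ independent of $A$. The map $A\mapsto\pi^*(GA)$ is rational and $Y$ has property (R). So each condition defines a rational subspace of $H_X$.

The intersection of these subspaces is $P^{-1}F_X(\vartheta,c)$, which is therefore rational. Applying the rational operator $P$, we see that $F_X(\vartheta,c)\cap PH_X$ is rational.

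In case (C) the operator $P$ is invertible, and (1) follows from Lemmas \ref{lem:dual} and \ref{lem:gamma2}.

In case (D) we have $PH_X=c_1\cup H_X$, which gives the first statement of (2). The annihilator of $c_1\cup H_X$ under $[\,,)$ is $\ker(c_1\cup)$. Taking annihilators and using Lemma \ref{lem:dual} gives the second statement.
\end{proof}

\begin{remark}
The kernel in (2) cannot be removed by using only the pairing, the monodromy and the rational structure of $Y$. For odd $n$ and any $a\in\bC$, replacing $\hat\Gamma_X$ by $\hat\Gamma_X+a[\mathrm{pt}]$ changes none of these. A finite cover does detect this change, because $\pi^*$ is injective.
\end{remark}

\end{document}
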